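# Explicit ground state traveling waves on the Heisenberg group: a short proof of Gassot's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassot proved that the radial ground state traveling waves of the cubic Schrödinger equation on the Heisenberg group are unique up to symmetries when their speed $\beta$ is close to $1$, and that they converge to an explicit profile as $\beta\to1$. We give a short proof by finding the ground states in closed form. It works for every $\beta\in(-1,1)$, does not need radial symmetry, and gives the exact rate of convergence.

## 1. Introduction

Let $\mathbb H=\mathbb C\times\mathbb R$, with points $(w,s)$, $w=x+iy$, Lebesgue measure, and product
$$(w_0,s_0)(w,s)=\big(w_0+w,\ s_0+s+2\operatorname{Im}(w_0\bar w)\big).$$
Put
$$X=\partial_x+2y\partial_s,\qquad Y=\partial_y-2x\partial_s,\qquad \Delta=\tfrac14(X^2+Y^2),\qquad D_s=-i\partial_s .$$
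A function is *radial* if it depends only on $|w|$ and $s$. On such functions $\Delta=\frac14(\partial_x^2+\partial_y^2)+|w|^2\partial_s^2$. The space $\dot H^k$ has norm $\|(-\Delta)^{k/2}u\|_2$.

The profiles of traveling waves of speed $\beta\in(-1,1)$ for $i\partial_tu-\Delta u=|u|^2u$ solve
$$-\frac{\Delta+\beta D_s}{1-\beta}\,Q=|Q|^2Q. \tag{1}$$
Let $E_\beta(u)=\langle-(\Delta+\beta D_s)u,u\rangle$. As in [G], a *radial ground state* is a minimizer of $E_\beta(u)^2/\|u\|_4^4$ among nonzero radial $u\in\dot H^1$, normalized so that it solves (1). The symmetries of this problem are
$$T_{s_0,\theta,\alpha}u(w,s)=e^{i\theta}\alpha\,u\big(\alpha w,\alpha^2(s+s_0)\big),\qquad s_0\in\mathbb R,\ \theta\in\mathbb T,\ \alpha>0 .$$

### Previous results

**Theorem (Gassot [G, Theorem 1.1]).** *There is $\beta_*<1$ such that, for $\beta\in(\beta_*,1)$, the radial ground states form a single orbit $\{T_{s_0,\theta,\alpha}Q_\beta\}$. One can choose $Q_\beta$ so that $\beta\mapsto Q_\beta\in\dot H^1$ is smooth and, for all $k\ge1$ and $\gamma\in(0,\frac14)$, one has $Q_\beta\in\dot H^k$ and*
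$$\|Q_\beta-Q_+\|_{\dot H^k}=O\big((1-\beta)^\gamma\big),\qquad Q_+=\frac{\sqrt2\,i}{s+i|w|^2+i}.$$

The only proof I know is the one in [G], which perturbs from $\beta=1$. It uses a profile decomposition, a limiting equation on a Bergman space, a coercivity estimate for the linearized limiting operator, and uniform regularity estimates in Lorentz spaces. In the April 2019 version, the coercivity rests on the spectrum of the CR sphere and on the numerical evaluation of three integrals.

For $\beta=0$ the minimizers were found by Jerison and Lee [JL]. Later proofs of their sharp inequality are due to Frank and Lieb [FL], Hang and Wang [HW], and Yan [Y].

### The new result

Put
$$A=1+|w|^2-is,\qquad a=\frac{1+\beta}2,\qquad b=\frac{1-\beta}2 .$$
Thus $a+b=1$ and $4ab=1-\beta^2$. Using principal powers, define
$$W_\beta=A^{-a}\bar A^{-b},\qquad Q_\beta=\sqrt{1+\beta}\;W_\beta .$$

Let $G$ be the group of maps $\tau:\mathbb H\to\mathbb H$ consisting of a left translation followed by a dilation $(w,s)\mapsto(\alpha w,\alpha^2s)$. The action $u^\tau=\alpha\,u\circ\tau$ preserves $E_\beta$, the $L^4$ norm, and equation (1).

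**Theorem 1.**

1. *For every $\beta\in(-1,1)$ and every $u\in\dot H^1$, radial or not,*
$$E_\beta(u)\ge\frac\pi2(1-\beta^2)\|u\|_4^2 .$$
*Equality holds if and only if $u=cW_\beta^\tau$ with $c\in\mathbb C$ and $\tau\in G$.*
2. *For every $\beta\in(-1,1)$, the radial ground states are exactly the functions $T_{s_0,\theta,\alpha}Q_\beta$.*
3. *For every real $k\ge1$, the map $\beta\mapsto Q_\beta$ is smooth from $(-1,\infty)$ to $\dot H^k$, and $Q_1=Q_+$. There is $c_k>0$ such that*
$$\|Q_\beta-Q_+\|_{\dot H^k}\sim c_k(1-\beta)\qquad(\beta\to1^-).$$

Parts 2 and 3 contain Gassot's theorem in full. They extend the range of speeds to all of $(-1,1)$ and replace the exponent $\gamma<\frac14$ by the optimal exponent $1$.

The proof has three steps.

- **Section 3.** Differentiation shows that $Q_\beta$ solves (1). The function $W_\beta$ is the regularized fundamental solution of Folland and Stein [FS], and the computation is theirs. The observation here is that their identity is the cubic equation.
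- **Section 4.** We prove the case $\beta=0$ for real functions, so the Jerison–Lee theorem is not assumed. The idea of centering and then testing with the coordinates of the sphere comes from [FL] and goes back to Hersch. We apply it directly to minimizing sequences, using the IMS localization formula with cutoffs in the spirit of Aubin's improved Sobolev inequalities. Existence and uniqueness then follow together.
- **Section 5.** Completing a square gives $E_\beta(u)\ge(1-\beta^2)E_0(|u|)$, which reduces every speed to $\beta=0$.

To my knowledge, this reduction and Theorem 1 for $\beta\neq0$ are new. A related Hardy inequality for the same operators appears in [CFKP]. The proof uses no concentration-compactness, linearized operator, regularity theory or numerical computation.

Section 6, which is not needed for Theorem 1, recovers two companion statements of [G].

## 2. Notation and background

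Let $Z=\frac12(X-iY)=\partial_w+i\bar w\partial_s$ and $\bar Z=\frac12(X+iY)$. Then $Z\bar Z=\Delta+D_s$ and $\bar ZZ=\Delta-D_s$. Hence
$$\Delta+\beta D_s=aZ\bar Z+b\bar ZZ,\qquad E_\beta(u)=\int a|\bar Zu|^2+b|Zu|^2 . \tag{2}$$
For real $u$ we have $E_0(u)=\int|Zu|^2$. A distribution annihilated by both $Z$ and $\bar Z$ is constant, because $[Z,\bar Z]=2D_s$.

Besides Brouwer's theorem, we use three textbook facts.

**(F1) Sobolev embedding [FS].** There is some constant $C$ with $\|u\|_4^2\le CE_0(u)$. By cutoff and mollification, $\dot H^1=\{u\in L^4: Xu,Yu\in L^2\}$, and $C_c^\infty$ is dense in this space.

**(F2) Rellich's lemma.** The embedding $\dot H^1\subset L^2_{\rm loc}$ is compact.

This reduces to the Euclidean lemma. Since $E_{\pm1}\ge0$, splitting $u$ into positive and negative $s$-frequencies gives $\||D_s|^{1/2}u\|_2^2\le E_0(u)$. So on the unit ball of $\dot H^1$, the $s$-frequencies of size above $\Lambda$ contribute at most $\Lambda^{-1/2}$ in $L^2$, and the rest is bounded in the Euclidean $H^1_{\rm loc}$.

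**(F3) Automorphisms of the ball [R, §2.2].** Let $B$ be the open unit ball of $\mathbb C^2$. For $c\in B$ put $\kappa=\sqrt{1-|c|^2}$ and
$$\varphi_c(\zeta)=\frac{c-\kappa\zeta-(1+\kappa)^{-1}\langle\zeta,c\rangle c}{1-\langle\zeta,c\rangle}.$$
This map preserves $\partial B$. Every biholomorphic self-map of $B$ sending $c$ to $0$ equals $M\varphi_c$ for some unitary $M$.

## 3. The explicit solution

Put $U=W_0=|A|^{-1}$ and $\vartheta=-\arg A\in(-\frac\pi2,\frac\pi2)$. Then
$$W_\beta=Ue^{i\beta\vartheta},\qquad \int U^4=\pi\int_0^\infty\!\!\int_{\mathbb R}\frac{ds\,dt}{((1+t)^2+s^2)^2}=\frac{\pi^2}4 .$$
The same substitution $t=|w|^2$ shows that $U^r$ is integrable for every $r>2$.

**Lemma 2.** *For every $\beta\in\mathbb R$,*
$$-(\Delta+\beta D_s)W_\beta=(1-\beta^2)|W_\beta|^2W_\beta. \tag{3}$$
*For every real $k\ge1$, the map $\beta\mapsto W_\beta$ is smooth from $\mathbb R$ to $\dot H^k$.*

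*Proof.* We have $ZA=2\bar w$, $\bar Z\bar A=2w$ and $\bar ZA=Z\bar A=0$. So $W=W_\beta$ satisfies
$$ZW=-\frac{2a\bar w}{A}W,\qquad \bar ZW=-\frac{2bw}{\bar A}W. \tag{4}$$
Differentiating again,
$$Z\bar ZW=\Big(\frac{4ab|w|^2}{|A|^2}-\frac{2b}{\bar A}\Big)W,\qquad \bar ZZW=\Big(\frac{4ab|w|^2}{|A|^2}-\frac{2a}{A}\Big)W .$$
Since $A+\bar A=2+2|w|^2$, we get $-(aZ\bar Z+b\bar ZZ)W=4ab|A|^{-2}W$. This is (3).

Let $\mathcal P_m$ be the span of the monomials in $w,\bar w,A^{-1},\bar A^{-1}$ of weight $-m$, where $w,\bar w$ have weight $1$ and $A^{-1},\bar A^{-1}$ have weight $-2$. Its elements are $O(U^{m/2})$, because $|w|^2\le|A|$. Both $Z$ and $\bar Z$ map $\mathcal P_m$ into $\mathcal P_{m+1}$.

By (4) and induction, any product of $m$ fields $Z,\bar Z$ applied to $W_\beta$ equals $Ue^{i\beta\vartheta}$ times a polynomial in $\beta$ with coefficients in $\mathcal P_m$. This function and each of its $\beta$-derivatives are therefore $O(U^{1+m/2})$, locally uniformly in $\beta$. For $m\ge1$ this bound is in $L^2$.

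Now $\|u\|_{\dot H^{2j}}=\|\Delta^ju\|_2$ and $\|u\|_{\dot H^{2j+1}}^2=E_0(\Delta^ju)$. So Taylor's formula gives smoothness in $\dot H^m$ for all integers $m\ge1$. For real $k\in[1,m]$, use $\|u\|_{\dot H^k}^2\le\|u\|_{\dot H^1}^2+\|u\|_{\dot H^m}^2$. ∎

Pairing (3) with $W_\beta$ gives
$$E_\beta(W_\beta)=(1-\beta^2)\int U^4=\frac\pi2(1-\beta^2)\|W_\beta\|_4^2. \tag{5}$$

## 4. Speed zero

In this section $u$ is real-valued. Put $z=|w|^2-is$, so that $A=1+z$, and define the Cayley map
$$\zeta=\Big(\frac{2w}{1+z},\frac{1-z}{1+z}\Big):\mathbb H\to\mathbb C^2 .$$
It is injective, and $|\zeta|=1$ because $4|w|^2+|1-z|^2=|1+z|^2$. Moreover
$$\bar Z\zeta=0,\qquad Z\zeta=\frac{2}{A^2}\,(1-\bar z,\,-2\bar w),\qquad |Z\zeta|^2=4U^2 .$$
The four real coordinates $\xi_1,\dots,\xi_4$ of $\zeta$ therefore satisfy
$$\sum_j\xi_j^2=1,\qquad \sum_j|Z\xi_j|^2=\tfrac12|Z\zeta|^2=2U^2 . \tag{6}$$
Call $u$ *centered* if $\int\zeta\,u^4=0$.

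**Lemma 3.** *If $\|u\|_4=1$, then $u^\tau$ is centered for some $\tau\in G$.*

*Proof.* For $|c|=1$, the formula in (F3) gives $\varphi_c(\zeta)=c$ whenever $\zeta\ne c$. By dominated convergence,
$$\Phi(c)=\int\varphi_c(\zeta)\,u^4$$
is continuous on $\bar B$ and is the identity on $\partial B$. By Brouwer's theorem, $\Phi(c)=0$ for some $c\in B$.

The coordinates $(w,z)$ identify $\mathbb H$ with the boundary of $\Omega=\{(w,z)\in\mathbb C^2:\operatorname{Re}z>|w|^2\}$. The formula for $\zeta$ defines a biholomorphism $\Omega\to B$. Left translations and dilations extend to the automorphisms
$$(w,z)\mapsto(w+w_0,\ z+2\bar w_0w+|w_0|^2-is_0),\qquad (w,z)\mapsto(\alpha w,\alpha^2z)$$
of $\Omega$. They can move any point of $\Omega$ to $(0,1)=\zeta^{-1}(0)$: translate to make $w=0$ and $z$ real, then dilate.

Choose $\tau\in G$ such that $\tau^{-1}$ sends $\zeta^{-1}(c)$ to $(0,1)$. By (F3), $\zeta\circ\tau^{-1}=M\varphi_c\circ\zeta$ on $\Omega$ for some unitary $M$, and by continuity this also holds on $\mathbb H$. Thus
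$$\int\zeta\,(u^\tau)^4=\int(\zeta\circ\tau^{-1})\,u^4=M\Phi(c)=0.\qquad∎$$

**Proposition 4 (the Jerison–Lee inequality).** *For real $u\in\dot H^1$ we have $E_0(u)\ge\frac\pi2\|u\|_4^2$. Equality holds only if $u=cU^\tau$ with $c\in\mathbb R$ and $\tau\in G$.*

*Proof.* Put $N(u)=\int U^2u^2$. For real $f$,
$$|Z(Uf)|^2=U^2|Zf|^2+\operatorname{Re}\big(ZU\cdot\overline{Z(Uf^2)}\big).$$
Take $f=u/U$, integrate, and use $-\Delta U=U^3$ from (3). This gives
$$E_0(u)=N(u)+\int U^2\,|Z(u/U)|^2, \tag{7}$$
first for $u\in C_c^\infty$ and then, by density, for all real $u\in\dot H^1$.

Let $S=\inf\{E_0(u):u\text{ real},\ \|u\|_4=1\}$, which is positive by (F1). Let $u$ be centered with $\|u\|_4=1$. Fix $0<\varepsilon<1$ and an index $j$, and put
$$\chi_\pm=\sqrt{\frac{1\pm\varepsilon\xi_j}2},\qquad m_j=\int\xi_j^2u^4 .$$
Since $u$ is centered, $\|\chi_\pm u\|_4^4=\frac14(1+\varepsilon^2m_j)$. Since $\chi_+^2+\chi_-^2=1$, the cross terms cancel when we expand $E_0(\chi_+u)+E_0(\chi_-u)$. The definition of $S$ thus gives
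$$S\sqrt{1+\varepsilon^2m_j}\le E_0(\chi_+u)+E_0(\chi_-u)=E_0(u)+\frac{\varepsilon^2}4\int\frac{|Z\xi_j|^2}{1-\varepsilon^2\xi_j^2}\,u^2 .$$
By (6), $\sum_j m_j=1$. By concavity, $\sqrt{1+\varepsilon^2m_j}\ge1+m_j(\sqrt{1+\varepsilon^2}-1)$. Summing over $j$ and using (6) again, we obtain
$$S\big(\sqrt{1+\varepsilon^2}-1\big)\le4\big(E_0(u)-S\big)+\frac{\varepsilon^2}{2(1-\varepsilon^2)}\,N(u). \tag{8}$$

Now let $(u_n)$ be any sequence of centered functions with $\|u_n\|_4=1$ and $E_0(u_n)\to S$. Such sequences exist by Lemma 3. Along a subsequence, $u_n\rightharpoonup v$ in $\dot H^1$. Then $N(u_n)\to N(v)$. Indeed, (F2) handles any compact set $K$, and Hölder's inequality gives $\int_{K^c}U^2u_n^2\le\|U\|_{L^4(K^c)}^2$.

Apply (8) to $u_n$ and let $n\to\infty$. Then divide by $\varepsilon^2/2$ and let $\varepsilon\to0$. The result is $S\le N(v)$. With (7) and weak lower semicontinuity,
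$$S\le N(v)\le E_0(v)\le S .$$
So equality holds throughout. By (7), the real function $v/U$ is annihilated by $Z$, hence also by $\bar Z$, and is constant. Also $E_0(u_n)\to E_0(v)$, so the convergence is strong and $\|v\|_4=1$. Therefore $S=E_0(U)/\|U\|_4^2=\pi/2$, by (5).

Finally, given any minimizer, normalize it, center it by Lemma 3, and apply this argument to the constant sequence. The centered minimizer is then a multiple of $U$. ∎

## 5. Proof of Theorem 1

**Part 1.** Let $u\in\dot H^1$ be complex-valued. Where $u\neq0$, put
$$p=\frac{\bar u\,Zu}{|u|},\qquad q=\frac{u\,Z\bar u}{|u|},$$
so that $|p|=|Zu|$ and $|q|=|\bar Zu|$ there. Put $p=q=0$ where $u=0$. By the chain rule, $|u|\in\dot H^1$ and $p+q=2Z|u|$. Since $a+b=1$,
$$b|p|^2+a|q|^2=ab\,|p+q|^2+|bp-aq|^2 .$$
Integrating and using (2), we get
$$E_\beta(u)\ge(1-\beta^2)\,E_0(|u|)+\int|bp-aq|^2 . \tag{9}$$
Proposition 4, applied to $|u|$, now gives the inequality. By (5), every $cW_\beta^\tau$ gives equality.

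Conversely, suppose that $u\ne0$ gives equality. By (9) and Proposition 4, after applying an element of $G$ and multiplying by a constant, we have $|u|=U$ and $bp=aq$ almost everywhere. Together with $p+q=2ZU$, this gives $p=2aZU$ and $q=2bZU$. Since $ZU=-\bar wU/A$, these identities say
$$Zu=-\frac{2a\bar w}{A}\,u,\qquad \bar Zu=-\frac{2bw}{\bar A}\,u .$$
The smooth nonvanishing function $W_\beta$ satisfies the same equations (4). Hence $Z$ and $\bar Z$ annihilate $u/W_\beta$, which is therefore constant.

**Part 2.** Since $W_\beta$ is radial, the radial and unrestricted infima coincide. So the radial minimizers are the radial functions of the form $cW_\beta^\tau$ with $c\ne0$.

The modulus of $cW_\beta^\tau$ has a unique maximum point, namely $\tau^{-1}(0)$. For a radial function this point must lie on the axis $w=0$. Thus $\tau(w,s)=(\alpha w,\alpha^2(s+s_0))$, and conversely every such $\tau$ gives a radial function. By (3), $cW_\beta^\tau$ solves (1) exactly when $|c|^2=1+\beta$. The radial ground states are therefore exactly the functions $T_{s_0,\theta,\alpha}Q_\beta$.

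**Part 3.** Smoothness follows from Lemma 2, and $Q_1=\sqrt2/A=Q_+$. The derivative at $\beta=1$ is $(\frac14+i\vartheta)Q_+\neq0$. The asymptotic formula follows, with $c_k=\|(\frac14+i\vartheta)Q_+\|_{\dot H^k}$. ∎

This completes the proof of Theorem 1, and hence of Gassot's theorem.

## 6. Two complements

The paper [G] also states a coercivity theorem and a normalized form of the main theorem. Neither was used above, and both have short proofs. Here $\|\cdot\|$ is the $\dot H^1$ norm, and orthogonality refers to the real inner product of $\dot H^1$.

### Coercivity, with the sharp constant

Let $\mathcal H_+$ be the space called $\dot H^1\cap V_0^+$ in [G]. It consists of the functions $h=F(z)$, where $z=|w|^2-is$ and $F$ lies in the Hardy space of the right half-plane. By Plancherel's theorem, $\|h\|^2=\frac\pi2\int_{\mathbb R}|F(-is)|^2ds$. The limiting linearized operator $\mathcal L$ on $\mathcal H_+$ is the symmetric real-linear operator with quadratic form
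$$(\mathcal Lh,h)=\|h\|^2-2\int|Q_+|^2|h|^2-\operatorname{Re}\int\bar Q_+^{\,2}h^2 .$$

Put $\eta=\frac{1-z}{1+z}$ and $e_n=Q_+\eta^n$ for $n\ge0$. This is the standard orthogonal basis of the Hardy space over $\mathbb C$, and $\|e_n\|^2=\pi^2$. Since $|d\eta/dz|^2=|Q_+|^4$, the map $\eta$ pushes the measure $|Q_+|^4\,dx\,dy\,ds$ forward to $\pi$ times area measure on the unit disc.

For $h=\sum h_ne_n$, the two integrals above therefore equal $\pi^2\sum|h_n|^2/(n+1)$ and $\pi^2h_0^2$. Hence
$$(\mathcal Lh,h)=\pi^2\Big(-2(\operatorname{Re}h_0)^2+\sum_{n\ge2}\frac{n-1}{n+1}|h_n|^2\Big). \tag{10}$$
This is the second-order form of the classical power series computation behind Carleman's inequality.

Since $\partial_sQ_+=\frac i2(e_0+e_1)$, orthogonality to $Q_+$, $iQ_+$, $\partial_sQ_+$ and $i\partial_sQ_+$ means $h_0=h_1=0$. Under this condition (10) gives
$$(\mathcal Lh,h)\ge\tfrac13\|h\|^2,$$
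with equality for $h=e_2$. This is [G, Theorem 1.2], with the sharp constant.

### The normalized branch

Let
$$\mathcal K=\operatorname{span}_{\mathbb R}(\partial_sQ_+,\ iQ_+,\ Q_++2i\partial_sQ_+)=\operatorname{span}_{\mathbb R}(ie_0,e_1,ie_1).$$
In [G, Theorem 5.14] the representative of the orbit is chosen in $\mathcal K^\perp$.

**Corollary 5.** *There is a neighborhood $\mathcal V$ of $Q_+$ in $\dot H^1$ such that, for $\beta<1$ close to $1$, exactly one radial ground state $\tilde Q_\beta$ lies in $\mathcal V\cap\mathcal K^\perp$. In every $\dot H^k$ with $k\ge1$, it is smooth in $\beta$ and satisfies $\tilde Q_\beta-Q_+=O(1-\beta)$. Its derivative is the only radial solution in $\mathcal K^\perp$ of the equation obtained by differentiating (1) in $\beta$.*

*Proof.* Write $g=(s_0,\theta,\alpha)$. Up to a scalar factor, $T_g$ replaces $A$ by $\alpha^{-2}-is_0+z$ in the formula for $Q_\beta$. So the proof of Lemma 2 shows that $T_gQ_\beta\in\dot H^k$ is smooth in $(\beta,g)$.

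At $\beta=1$ and $g=(0,0,1)$, this function equals $e_0\in\mathcal K^\perp$. Its $g$-derivatives there are $\frac i2(e_0+e_1)$, $ie_0$ and $e_1$, which form a basis of $\mathcal K$. The finite-dimensional implicit function theorem gives a locally unique $g(\beta)$, smooth across $\beta=1$, with $\tilde Q_\beta:=T_{g(\beta)}Q_\beta\in\mathcal K^\perp$. This proves existence, smoothness and the rate.

Next, the coefficient of $e_0$ in $T_gQ_+$ is the value of $T_gQ_+/Q_+$ at $z=1$. Therefore
$$\|T_gQ_+-Q_+\|^2=2\pi^2\Big(1-\operatorname{Re}\frac{2e^{i\theta}}{\alpha+\alpha^{-1}-i\alpha s_0}\Big),$$
which is small only for $g$ near $(0,0,1)$. Since $T_g$ is an isometry and $Q_\beta\to Q_+$, the local uniqueness of $g(\beta)$ gives uniqueness in a small $\mathcal V$.

It remains to show that a radial $h\in\mathcal K^\perp$ must vanish if
$$-\frac{\Delta+\beta D_s}{1-\beta}\,h=2|\tilde Q_\beta|^2h+\tilde Q_\beta^2\,\bar h . \tag{11}$$
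At $s$-frequency $\sigma$, the operator $-\Delta$ acts on radial functions as a harmonic oscillator with eigenvalues $(2n+1)|\sigma|$. The space $\mathcal H_+$ corresponds to $n=0$ and $\sigma>0$. Split $h=h_++h_\perp$ with $h_+\in\mathcal H_+$ and $h_\perp\perp\mathcal H_+$. This splitting is orthogonal for $E_\beta$. Moreover $E_\beta=(1-\beta)E_0$ on $\mathcal H_+$, and $E_\beta(h_\perp)\ge\frac12\|h_\perp\|^2$ for $0\le\beta<1$.

Pairing (11) with $h_\perp$ and using (F1) gives $\|h_\perp\|\le C(1-\beta)\|h\|$. Pairing (11) with elements of $\mathcal H_+$ then gives $\|\mathcal Lh_+\|_{\dot H^{-1}}\le C(1-\beta)\|h\|$. As $h_+\perp\mathcal K$, the diagonal form (10) gives $\|h_+\|\le3\|\mathcal Lh_+\|_{\dot H^{-1}}$. So $\|h\|\le C'(1-\beta)\|h\|$, and $h=0$ for $\beta$ close to $1$. ∎

## References

[CFKP] B. Cassano, V. Franceschi, D. Krejčiřík and D. Prandi, *Horizontal magnetic fields and improved Hardy inequalities in the Heisenberg group*, Comm. Partial Differential Equations (2023).

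[FL] R. L. Frank and E. H. Lieb, *Sharp constants in several inequalities on the Heisenberg group*, Ann. of Math. 176 (2012), 349–381.

[FS] G. B. Folland and E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974), 429–522.

[G] L. Gassot, *Radially symmetric traveling waves for the Schrödinger equation on the Heisenberg group*, Pure Appl. Anal. 2 (2020), 739–794; arXiv:1904.07010. Theorem numbers refer to the April 2019 arXiv version.

[HW] F. Hang and X. Wang, *A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group*, arXiv:2211.10301.

[JL] D. Jerison and J. M. Lee, *Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem*, J. Amer. Math. Soc. 1 (1988), 1–13.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Y] Z. Yan, *Improved Sobolev inequalities on CR sphere*, arXiv:2301.07170.
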